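\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\cp}{\trianglelefteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WPL}{\mathcal{L}_{\Box\Diamond}}
\newcommand{\BLat}{\mathsf{BLat}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\da}{{\downarrow}}

\title{Decision Problems for Modal Logic Without Distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
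\maketitle

\begin{abstract}
\noindent
We settle the basic decision problems for modal logic over arbitrary lattices. We prove that weak positive modal logic has the finite model property, answering a question of Bezhanishvili, Dmitrieva, de Groot and Moraschini. We then show that its global consequence relation is undecidable. This requires only one box and a fixed finite set of premises, and it remains true if the box is interpreted as an automorphism of a finite lattice. Thus the word problem, which is solvable for lattices and for modal algebras, is unsolvable for lattices with a single operator. Finally, we determine exactly which join-free axioms for the box restore decidability.
\end{abstract}

%==========================================================
\section{Introduction}

Much of the appeal of modal logic comes from its decidability. Filtration provides finite countermodels for the basic logic $\mathsf{K}$, even in the presence of finitely many global premises~\cite{BRV01}. In algebraic terms, modal algebras have the finite embeddability property, and hence a solvable word problem. The same is true of the distributive lattices with operators that model Dunn's positive modal logic~\cite{Dun95}. Lattices without operators are equally well behaved: their word problem is solvable~\cite{McK43}, even in polynomial time~\cite{Cos88}.

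The common generalisation of these settings is modal logic over arbitrary lattices. It now has a developed theory of semantics, completeness and correspondence~\cite{CP19,BDGM24,HM24}, but less is known about its decision problems. The basic logics of normal lattice expansions have the finite model property~\cite{GJLPT24}, and the associated description logic is decidable for acyclic terminologies~\cite{vdB23}. Unsolvable word problems are known to arise if one imposes the modular law~\cite{Lip74}, or adds a \emph{binary} residuated operation~\cite{Chv15}. To our knowledge, the word problem for lattices with unary operators has remained open.

The logic from which we start is the \emph{weak positive modal logic} of Bezhanishvili, Dmitrieva, de Groot and Moraschini~\cite{BDGM24}. It extends the logic of lattices with a normal box and a monotone diamond, linked by Dunn's axiom $\Diamond x\wedge\Box y\leq\Diamond(x\wedge y)$. All its extensions are complete for a relational semantics based on semilattices, and interpolation for it is studied in~\cite{ABL26}. Its finite model property is the first of the open problems listed in~\cite{BDGM24}. The obstacle is that Dunn's axiom lets a box act on a join of diamonds, so that derivations involve formulae which are not subformulae of their conclusion.

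The aim of this paper is to find out how much of the decidability theory of modal logic survives without distributivity. We first answer the question above: weak positive modal logic has the finite model property (Theorem~\ref{thm:fmp}). Our main result is that this breaks down as soon as premises are allowed. We construct a finite set $\Delta$ of inequalities in $\wedge$, $\vee$ and $\Box$ such that no algorithm separates
\begin{center}
the consequences of $\Delta$ in lattices with a meet-preserving operator\\
from the inequalities refuted by a model of $\Delta$ on a finite lattice with an automorphism
\end{center}
(Theorem~\ref{thm:main}). Every class of algebras between these two extremes therefore has an undecidable global consequence relation. This covers weak positive modal logic, with or without a normal diamond, and the theorem extends to modal orthologic. It also yields an undecidable weak positive modal logic whose additional axioms contain no variables (Theorem~\ref{thm:closed}), which is impossible over $\mathsf{K}$.

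We then locate the boundary of this phenomenon. Every logic of the box given by finitely many join-free axioms has the finite model property. Its global consequence relation is decidable if and only if it proves $\Box^mp\leq\Box^np$ for some $m\neq n$ (Theorems~\ref{thm:boxfmp} and~\ref{thm:dichotomy}). For instance, transitivity restores decidability, while weak transitivity does not.

The undecidability proof studies the sets $\{k\in\N\mid a\leq\Box^kx\}$. Meets of lattice elements give intersections of these sets. We show that, without distributivity, a lattice polynomial can also form their \emph{sums}. This is reminiscent of Goldstern's theorem that monotone maps become polynomials in a suitable lattice extension~\cite{Gol96}. Systems of inclusions with sums and intersections are the conjunctive grammars over a one-letter alphabet. Je\.z discovered that they can generate the powers of $4$~\cite{Jez08}, and Je\.z and Okhotin proved that their emptiness problem is undecidable~\cite{JO10}. We adapt Je\.z's system, and give our own simulation of machines because we need fixed premises and finite countermodels. A different connection between conjunctive grammars and lattice connectives appears in~\cite{KO17}. Our positive results use closure constructions in the tradition of Okada and Terui~\cite{OT99} and of Blok and van Alten~\cite{BvA02}.

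%==========================================================
\section{Preliminaries}

We recall the algebraic semantics of weak positive modal logic and fix the decision problems that we study. All lattices are bounded, and $0\in\N$.

\subsection{Modal Lattices}

Formulae are built from proposition letters, $\top$ and $\bot$ using $\wedge$, $\vee$, $\Box$ and $\Diamond$. A \emph{consequence pair}, or simply a \emph{pair}, is an expression $\phi\cp\psi$.

\begin{definition}
A \emph{box lattice} is a lattice with a unary operation $\Box$ such that $\Box\top=\top$ and $\Box(x\wedge y)=\Box x\wedge\Box y$. A \emph{modal lattice} is a box lattice with a monotone operation $\Diamond$ such that
\[
\Diamond\top=\top\qquad\text{and}\qquad \Diamond x\wedge\Box y\leq\Diamond(x\wedge y).
\]
\end{definition}

Every box lattice becomes a modal lattice if we put $\Diamond=\Box$. A valuation $v$ \emph{satisfies} $\phi\cp\psi$ if $v(\phi)\leq v(\psi)$, and an algebra \emph{validates} a pair if all valuations into it satisfy the pair.

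We write $\WPL$ for weak positive modal logic, and $\WPL(\Gamma)$ for its extension by a set $\Gamma$ of axioms. By the algebraic completeness theorem of~\cite[Section~4.2]{BDGM24}, $\WPL(\Gamma)$ consists of the pairs valid in all modal lattices that validate $\Gamma$. We write $\phi\vdash\psi$ if $\phi\cp\psi$ belongs to $\WPL$.

The relational semantics of~\cite{BDGM24} is given by \emph{modal L-frames}, which are semilattices with a binary relation. The filters of such a frame form a modal lattice. Conversely, every modal lattice embeds into the modal lattice of filters of its dual frame, and in the finite case this embedding is an isomorphism~\cite[Section~4.3]{BDGM24}. We may therefore work with algebras throughout.

\subsection{Global Consequence}

\begin{definition}
Let $\mathsf K$ be a class of algebras and $\Delta\cup\{\pi\}$ a finite set of pairs. We call $\pi$ a \emph{global consequence} of $\Delta$ over $\mathsf K$, and write $\Delta\models_{\mathsf K}\pi$, if every valuation into a member of $\mathsf K$ that satisfies all pairs in $\Delta$ also satisfies $\pi$.
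\end{definition}

Premises, unlike axioms, are not closed under substitution. If $\mathsf K$ is a variety, then deciding the global consequences of $\Delta$ in its own letters is the word problem for the algebra of $\mathsf K$ presented by $\Delta$.

\begin{definition}
A variety has the \emph{finite model property} if every pair that fails in one of its members fails in a finite member. It has the \emph{finite embeddability property} if every finite subset $F$ of one of its members admits an injection into a finite member that preserves all operations, as far as they are defined within $F$.
\end{definition}

For a finitely axiomatised variety, the first property implies that validity is decidable, and the second that global consequence is decidable. In both cases one searches simultaneously for a derivation and for a finite countermodel~\cite{McK43}.

%==========================================================
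\section{The Finite Model Property}\label{sec:fmp}

We first compute the modal consequences of a formula one level down. We then use them to build a finite modal lattice in layers, one for each modal depth.

\subsection{Successors of a Formula}

\begin{definition}
For each formula $\phi$ we define a formula $\phi^\circ$ by
\begin{gather*}
\bot^\circ=\bot,\qquad (\Box\alpha)^\circ=\alpha,\qquad p^\circ=\top^\circ=(\Diamond\alpha)^\circ=\top,\\
(\phi\wedge\psi)^\circ=\phi^\circ\wedge\psi^\circ,\qquad (\phi\vee\psi)^\circ=\phi^\circ\vee\psi^\circ .
\end{gather*}
The set of \emph{successors} of $\phi$ is $S(\phi)=\{\sigma\wedge\phi^\circ\mid\sigma\in S_0(\phi)\}$, where by simultaneous recursion
\begin{gather*}
S_0(\Diamond\alpha)=\{\alpha\},\qquad S_0(\phi\wedge\psi)=S(\phi)\cup S(\psi),\\
S_0(\phi\vee\psi)=\{\sigma\vee\tau\mid\sigma\in S(\phi),\ \tau\in S(\psi)\},
\end{gather*}
and $S_0(\phi)=\{\top\}$ in all other cases.
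\end{definition}

Each $S(\phi)$ is finite and nonempty. If $\phi$ has modal depth at most $k+1$, then $\phi^\circ$ and all successors of $\phi$ have modal depth at most $k$.

\begin{lemma}\label{lem:succ}
We have $\phi\vdash\Box\phi^\circ$, and $\phi\vdash\Diamond\sigma$ for all $\sigma\in S(\phi)$.
\end{lemma}
\begin{proof}
The first claim follows by induction on $\phi$, because $\Box$ preserves finite meets and is therefore monotone. We prove the second by induction as well. The induction hypothesis, monotonicity of $\Diamond$ and $\top\vdash\Diamond\top$ give $\phi\vdash\Diamond\sigma$ for every $\sigma\in S_0(\phi)$. Hence $\phi\vdash\Diamond\sigma\wedge\Box\phi^\circ\vdash\Diamond(\sigma\wedge\phi^\circ)$.
\end{proof}

\subsection{Finite Countermodels}

Fix formulae $\phi_0,\psi_0$ of modal depth at most $d$, and let $\Sigma_0$ be the set of their subformulae. For $i<d$, let $\Sigma_{i+1}$ consist of all subformulae of the formulae $\phi^\circ$ and $\sigma$, where $\phi\in\Sigma_i$ and $\sigma\in S(\phi)$. Then $\Sigma_i$ is finite and its members have modal depth at most $d-i$. If $\Box\alpha$ or $\Diamond\alpha$ is in $\Sigma_i$, then $i<d$ and $\alpha\in\Sigma_{i+1}$.

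\begin{definition}\label{def:closed}
A subset $X$ of a set $\Sigma$ of formulae is \emph{closed} if the following hold:
\begin{enumerate}
\item if $\bot\in\Sigma$, then $\bot\in X$;
\item if $\phi\wedge\psi\in\Sigma$ and at least one of $\phi,\psi$ is in $X$, then $\phi\wedge\psi\in X$;
\item if $\phi\vee\psi\in\Sigma$ and both $\phi$ and $\psi$ are in $X$, then $\phi\vee\psi\in X$.
\end{enumerate}
\end{definition}

The closed subsets of $\Sigma_i$ form a finite lattice $A_i$ whose meets are intersections. For every formula $\psi$, the set $\da_i\psi=\{\chi\in\Sigma_i\mid\chi\vdash\psi\}$ is closed. For $i<d$ and $X\in A_{i+1}$, put
\[
\Box_iX=\{\phi\in\Sigma_i\mid\phi^\circ\in X\},\qquad
\Diamond_iX=\{\phi\in\Sigma_i\mid S(\phi)\cap X\neq\emptyset\}.
\]

\begin{lemma}
The sets $\Box_iX$ and $\Diamond_iX$ are closed, and $A=A_0\times\dots\times A_d$ is a modal lattice under the operations
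\[
\heartsuit(X_0,\dots,X_d)=(\heartsuit_0X_1,\dots,\heartsuit_{d-1}X_d,\Sigma_d),\qquad\heartsuit\in\{\Box,\Diamond\}.
\]
\end{lemma}
\begin{proof}
The set $\Box_iX$ is closed because $(\cdot)^\circ$ commutes with $\bot$, $\wedge$ and $\vee$. We check the three conditions for $\Diamond_iX$. If $\bot\in\Sigma_i$, then its successor $\top\wedge\bot$ is in $X$ by (1) and (2). If $\phi\wedge\psi\in\Sigma_i$ and $\sigma\in X$ is a successor of $\phi$ or $\psi$, then the successor $\sigma\wedge(\phi\wedge\psi)^\circ$ of $\phi\wedge\psi$ is in $X$ by (2). If $\phi\vee\psi\in\Sigma_i$, $\sigma\in S(\phi)\cap X$ and $\tau\in S(\psi)\cap X$, then the successor $(\sigma\vee\tau)\wedge(\phi\vee\psi)^\circ$ of $\phi\vee\psi$ is in $X$ by (3) and (2).

The map $\Box_i$ preserves intersections and the top element. The map $\Diamond_i$ is monotone, and it preserves the top element because every formula has a successor. Finally, let $\phi\in\Diamond_iX\cap\Box_iY$. Then some successor $\sigma\wedge\phi^\circ$ lies in $X$. Since $\phi^\circ\in Y$, this successor also lies in $Y$ by (2). Hence $\phi\in\Diamond_i(X\cap Y)$.
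\end{proof}

Let $v$ be the valuation into $A$ given by $v(p)=(\da_0p,\dots,\da_dp)$.

\begin{lemma}\label{lem:truth}
For all $i\leq d$ and $\phi\in\Sigma_i$ we have $\phi\in v(\phi)_i\subseteq\da_i\phi$.
\end{lemma}
\begin{proof}
We use induction on $\phi$, for all $i$ at once. The cases of letters and $\top$ are immediate. In the cases of $\bot$, $\wedge$ and $\vee$, membership follows from the corresponding clause of Definition~\ref{def:closed}. The inclusion follows from the induction hypothesis and the fact that $\da_i\phi$ is closed.

Let $\phi=\Box\alpha$. Then $\phi^\circ=\alpha\in v(\alpha)_{i+1}$, so $\phi\in v(\phi)_i$. If $\chi\in v(\phi)_i$, then $\chi^\circ\in v(\alpha)_{i+1}$, so $\chi^\circ\vdash\alpha$. Lemma~\ref{lem:succ} gives $\chi\vdash\Box\chi^\circ\vdash\Box\alpha$.

Let $\phi=\Diamond\alpha$. Its successor $\alpha\wedge\top$ is in $v(\alpha)_{i+1}$ by (2), so $\phi\in v(\phi)_i$. If $\chi\in v(\phi)_i$, then some $\sigma\in S(\chi)$ lies in $v(\alpha)_{i+1}$, so $\sigma\vdash\alpha$. Lemma~\ref{lem:succ} gives $\chi\vdash\Diamond\sigma\vdash\Diamond\alpha$.
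\end{proof}

\begin{theorem}\label{thm:fmp}
Weak positive modal logic is complete with respect to finite modal lattices and with respect to finite modal L-frames. In particular, it is decidable.
\end{theorem}
\begin{proof}
If $\phi_0\nvdash\psi_0$, then $\phi_0\in v(\phi_0)_0\setminus v(\psi_0)_0$ by Lemma~\ref{lem:truth}. So $\phi_0\cp\psi_0$ fails in the finite modal lattice $A$, and hence in its dual frame.
\end{proof}

%==========================================================
\section{Undecidability of Global Consequence}\label{sec:undec}

The proof has three steps. In Section~\ref{sub:machines} we introduce machines whose registers never decrease. In Section~\ref{sub:sets} we simulate them by inclusions between sets of numbers, and in Section~\ref{sub:encoding} we express these inclusions in box lattices. At each step, rejecting computations are witnessed by finite structures. Section~\ref{sub:consequences} collects the consequences.

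\subsection{Pointer Machines}\label{sub:machines}

\begin{definition}
A \emph{pointer machine} is a finite directed multigraph whose edges have labels $\inc(r)$ or $\eq(r,r')$, where $r,r'\in\{1,2,3\}$ are distinct. Let $I$ be $\N$ or $\Z/\ell\Z$. A \emph{configuration over $I$} is a tuple $(u;i_1,i_2,i_3)$ consisting of a vertex $u$ and three \emph{pointers} in $I$. Following an edge labelled $\inc(r)$ adds $1$ to $i_r$. An edge labelled $\eq(r,r')$ may be followed only if $i_r=i_{r'}$, and it leaves the pointers unchanged.
\end{definition}

Two disjoint sets are \emph{recursively inseparable} if no recursive set contains the first and is disjoint from the second.

\begin{lemma}\label{lem:machine}
There exist a pointer machine with vertices $q_0$ and $q_+$, and recursively inseparable sets $I_+,I_-\subseteq\N$, such that:
\begin{enumerate}
\item if $n\in I_+$, then $q_+$ is reachable from $(q_0;0,n,n)$ over $\N$;
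\item if $n\in I_-$, then for some $\ell\geq2$ it is not reachable from $(q_0;0,n,n)$ over $\Z/\ell\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a register machine with state set $Q$, initial state $q_0$ and halting states $q_+,q_-$, such that the sets of inputs leading to $q_+$ and to $q_-$ are recursively inseparable. Following Minsky~\cite[Chapter~14]{Min67}, code the contents of its registers as the exponents in a product of primes. An instruction then multiplies the code by a prime, or tests divisibility by a prime and divides if possible. If $M\geq2$ is the product of the primes used, each step has the form
\[
(q,Mk+\rho)\longmapsto(q',\beta k+\gamma)\qquad(0\leq\rho<M),
\]
where $q'\in Q$ and $\beta,\gamma\in\N$ depend only on $q$ and $\rho$. Let $I_\pm$ be the set of $n$ such that $(q_0,n)$ leads to $q_\pm$. These two sets are recursively inseparable.

The pointer machine has the elements of $Q$ among its vertices. For each non-halting $q$ and each $\rho<M$ we add a branch from $q$ to $q'$, on new vertices, whose passages are described by the regular expression
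\[
\eq(2,3)\;\inc(1)^\rho\,\inc(3)^\gamma\;\big(\inc(1)^M\inc(3)^\beta\big)^*\;\eq(1,2)\;\inc(2)^*\;\eq(2,3).
\]
Suppose that a run enters this branch with pointers $(i_1,i_2,i_2)$ and performs the first loop $k$ times. It can pass the test $\eq(1,2)$ exactly when $i_2-i_1=Mk+\rho$. It then arrives at $q'$ with pointers
\[
(i_2,\ i_2+\beta k+\gamma,\ i_2+\beta k+\gamma).
\]
Over $\N$, the difference $i_2-i_1$ can thus follow the computation of the register machine. This proves (1).

For (2), let $(q_0,n_0),\dots,(q_T,n_T)$ be the computation with $n_0=n$ and $q_T=q_-$, and put $\ell=M^{T+1}$. Consider a run over $\Z/\ell\Z$, and number its visits to $Q$ starting from $0$. We claim that visit $j\leq T$ takes place at $q_j$, with
\[
i_3=i_2\qquad\text{and}\qquad i_2-i_1\equiv n_j\pmod{M^{T+1-j}}.
\]
This is clear for $j=0$. Assume it for some $j<T$, and write $n_j=Mk+\rho$. Suppose that the run completes the branch for $\rho'$, performing the first loop $k'$ times. Then $Mk'+\rho'\equiv Mk+\rho$ modulo $M^{T+1-j}$. Hence $\rho'=\rho$ and $k'\equiv k$ modulo $M^{T-j}$, which gives the claim for $j+1$. No edge leaves $q_-$, so the run never visits $q_+$.
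\end{proof}

We fix this machine and these sets for the rest of the paper.

\subsection{Inclusions Between Sets of Numbers}\label{sub:sets}

For subsets $X,Y$ of a commutative monoid we write $X+Y=\{x+y\mid x\in X,\ y\in Y\}$. We code the pointers of a configuration by the number
\[
\langle i_1,i_2,i_3\rangle=2\cdot16^{i_1}+4\cdot16^{i_2}+8\cdot16^{i_3},
\]
and abbreviate $x_n=\langle0,n,n\rangle$.

\begin{definition}\label{def:system}
The system $\mathcal S$ has an unknown $P_c$ for each $c\in C=\{1,\dots,15,24\}$, an unknown $Y_u$ for each vertex $u$, and an unknown $Z_e$ for each edge $e$ with a label $\inc(r)$. Its conditions on the $P_c$ are:
\begin{gather}
c\in P_c\qquad(c\in C),\label{eq:S1}\\
\begin{gathered}
(P_1+P_{c-1})\cap(P_2+P_{c-2})\subseteq P_c\qquad(4\leq c\leq15),\\
(P_1+P_{15})\cap(P_2+P_{14})\subseteq P_1,\qquad (P_{11}+P_{13})\cap(P_{12}+P_{12})\subseteq P_{24},
\end{gathered}\label{eq:S2}\\
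(P_1+P_1)\cap(P_8+P_{24})\subseteq P_2,\qquad (P_1+P_2)\cap(P_{24}+P_{24})\subseteq P_3.\label{eq:S3}
\end{gather}
In the remaining conditions, $\{r,r',r''\}=\{1,2,3\}$. Each edge $e$ from $u$ to $u'$ labelled $\inc(r)$ contributes
\begin{align}
(Y_u+P_{16-2^r})\cap(P_1+P_{2^{r'}}+P_{2^{r''}})&\subseteq Z_e,\label{eq:S4}\\
(Z_e+P_{2^r-1})\cap(P_2+P_4+P_8)&\subseteq Y_{u'},\label{eq:S5}
\end{align}
and each edge from $u$ to $u'$ labelled $\eq(r,r')$ contributes
\begin{equation}
Y_u\cap(P_{2^r+2^{r'}}+P_{2^{r''}})\subseteq Y_{u'}.\label{eq:S6}
\end{equation}
A \emph{solution} in $\N$ or in $\Z/N\Z$ assigns a subset to each unknown so that all conditions hold.
\end{definition}

Conditions \eqref{eq:S1}--\eqref{eq:S3} are a version in base $16$ of the system of Je\.z~\cite{Jez08}.

\begin{lemma}\label{lem:accept}
If $n\in I_+$, then every solution in $\N$ with $x_n\in Y_{q_0}$ has $Y_{q_+}\neq\emptyset$.
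\end{lemma}
\begin{proof}
We first show by induction on $i$ that $c\cdot16^i\in P_c$ for all $c\in C$. For $i=0$ this is \eqref{eq:S1}. Assume it for $i$. The equality $16=1+15=2+14$, multiplied by $16^i$, gives $16^{i+1}\in P_1$. The equalities
\[
2\cdot16=16+16=8+24\qquad\text{and}\qquad3\cdot16=16+2\cdot16=24+24
\]
then give $2\cdot16^{i+1}\in P_2$ and $3\cdot16^{i+1}\in P_3$ by \eqref{eq:S3}. The cases $c=4,\dots,15,24$ follow in this order from \eqref{eq:S2}.

Next, we show that $\langle i_1,i_2,i_3\rangle\in Y_u$ whenever $(u;i_1,i_2,i_3)$ is reachable from $(q_0;0,n,n)$. This holds initially, and by \eqref{eq:S6} it is preserved by tests. For an edge $e$ labelled $\inc(r)$, condition \eqref{eq:S4} shows that $Z_e$ contains
\begin{equation}\label{eq:half}
\langle i_1,i_2,i_3\rangle+(16-2^r)16^{i_r}=16^{i_r+1}+2^{r'}16^{i_{r'}}+2^{r''}16^{i_{r''}}.
\end{equation}
Adding $(2^r-1)16^{i_r+1}$ produces the code of the next configuration, which lies in $Y_{u'}$ by \eqref{eq:S5}. Now apply Lemma~\ref{lem:machine}(1).
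\end{proof}

\begin{lemma}\label{lem:reject}
If $n\in I_-$, then there is a solution in a finite cyclic group with $x_n\in Y_{q_0}$ and $Y_{q_+}=\emptyset$.
\end{lemma}
\begin{proof}
Take $\ell$ from Lemma~\ref{lem:machine}(2), and let $G=\Z/(16^\ell-1)\Z$. Then $16^i\in G$ is well defined for $i\in\Z/\ell\Z$. Every element of $G$ has exactly one expansion with $\ell$ hexadecimal digits that are not all zero, and likewise with $4\ell$ binary digits. In particular:
\begin{itemize}
\item[($*$)] for a nonempty set $J\subseteq\{0,1,2,3\}$, the element $\sum_{j\in J}2^j16^{i_j}$ of $G$ determines the exponents $i_j\in\Z/\ell\Z$.
\end{itemize}
Let $P_c=\{c\cdot16^i\mid i\in\Z/\ell\Z\}$. Let $Y_u$ consist of the codes of the configurations at $u$ that are reachable from $(q_0;0,n,n)$ over $\Z/\ell\Z$. For an edge $e$ leaving $u$, let $Z_e$ consist of the elements \eqref{eq:half} obtained from these configurations. Then $x_n\in Y_{q_0}$ and $Y_{q_+}=\emptyset$, and \eqref{eq:S1} holds. We verify the inclusions.

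\medskip\noindent
\emph{Condition \eqref{eq:S2}.} An element of a left-hand side has the form
\[
c_116^i+c_216^j=c_316^k+c_416^l,
\]
where $c_1,\dots,c_4$ are nonzero digits, $c_1+c_2=c_3+c_4$ and $\{c_1,c_2\}\neq\{c_3,c_4\}$. If $i\neq j$ and $k\neq l$, these are two different expansions of the same element, which is impossible. So the element is $c_1+c_2$ times a power of $16$, and it lies in the right-hand side.

\medskip\noindent
\emph{Condition \eqref{eq:S3}.} Consider $8\cdot16^i+24\cdot16^j$ or $24\cdot16^i+24\cdot16^j$. If $i=j$, this equals $2\cdot16^{i+1}$ or $3\cdot16^{i+1}$ respectively, as required. If $i\neq j$, write $24=16+8$. The addition then involves no carries, and the result has a digit $8$ or $9$. So it lies neither in $P_1+P_1$ nor in $P_1+P_2$, whose elements have all digits at most $3$.

\medskip\noindent
\emph{Condition \eqref{eq:S4}.} Let $x=\langle i_1,i_2,i_3\rangle\in Y_u$, and suppose that
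\[
y=x+(16-2^r)16^l\in P_1+P_{2^{r'}}+P_{2^{r''}}.
\]
Then $x+16^{l+1}=y+2^r16^l$, and both sides have the form in ($*$) with $J=\{0,1,2,3\}$. Comparing the exponents with index $r$ gives $l=i_r$. Hence $y$ is the element \eqref{eq:half}, and $y\in Z_e$.

\medskip\noindent
\emph{Condition \eqref{eq:S5}.} Let $y\in Z_e$ be the element \eqref{eq:half}, and suppose that
\[
z=y+(2^r-1)16^l\in P_2+P_4+P_8.
\]
Then $y+2^r16^l=z+16^l$. Comparing the exponents with index $0$ gives $l=i_r+1$. Hence $z$ codes the configuration reached along $e$, and $z\in Y_{u'}$.

\medskip\noindent
\emph{Condition \eqref{eq:S6}.} If $\langle i_1,i_2,i_3\rangle=(2^r+2^{r'})16^l+2^{r''}16^k$, then $i_r=l=i_{r'}$ by ($*$). So the test can be passed.
\end{proof}

\subsection{Encoding Sums in Lattices}\label{sub:encoding}

We now regard each unknown $X$ of $\mathcal S$ as a proposition letter, and take further letters $a$, $h$, $t_0$, $t_1$, $s$ and $s_X$. For a formula $\phi$, put
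\[
f_X(\phi)=t_0\wedge\big(s\vee(t_1\wedge(s_X\vee\phi))\big).
\]
The intended meaning of $f_X$ is addition of the set $X$. Accordingly, we translate a sum $E=X_1+\dots+X_m$ of $m\geq1$ unknowns as
\[
\widehat E=f_{X_1}(\cdots f_{X_{m-1}}(X_m)\cdots).
\]

\begin{definition}\label{def:delta}
Let $\Delta$ consist of the following pairs, where $X$ ranges over the unknowns:
\begin{enumerate}
\item $z\cp\Box z$, for each $z\in\{t_0,t_1,s,s_X\}$;
\item $X\cp f_X(a)$;
\item $a\cp\Box^cP_c$, for each $c\in C$;
\item $\widehat E\wedge\widehat{E'}\cp X$, for each inclusion $E\cap E'\subseteq X$ of $\mathcal S$;
\item $Y_{q_+}\cp h$ and $\Box h\cp h$.
\end{enumerate}
For $n\in\N$, let $\pi_n$ be the pair $a\wedge\Box^{x_n}Y_{q_0}\cp h$.
\end{definition}

\begin{proposition}\label{prop:sound}
If $n\in I_+$, then $\pi_n$ is a global consequence of $\Delta$ over all box lattices.
\end{proposition}
\begin{proof}
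Fix a valuation into a box lattice that satisfies $\Delta$, and identify formulae with their values. If $z\leq\Box z$, then for every $y$ we have
\[
z\vee\Box y\leq\Box(z\vee y)\qquad\text{and}\qquad z\wedge\Box y\leq\Box(z\wedge y).
\]
By item (1) of Definition~\ref{def:delta}, it follows that $f_X(\Box y)\leq\Box f_X(y)$.

For elements $w$ and $y$, put $N_w(y)=\{k\in\N\mid w\leq\Box^ky\}$. The map $N_w$ sends meets to intersections, and in particular it is monotone. Moreover,
\begin{equation}\label{eq:sum}
N_w(X)+N_a(y)\subseteq N_w(f_X(y)).
\end{equation}
Indeed, if $k\in N_w(X)$ and $j\in N_a(y)$, then item (2) gives
\[
w\leq\Box^kX\leq\Box^kf_X(a)\leq\Box^kf_X(\Box^jy)\leq\Box^{k+j}f_X(y).
\]

Let $b=a\wedge\Box^{x_n}Y_{q_0}$. Since $b\leq a$, we have $N_a(y)\subseteq N_b(y)$ for all $y$. Assign to the unknowns $P_c$, $Y_u$ and $Z_e$ the sets $N_a(P_c)$, $N_b(Y_u)$ and $N_b(Z_e)$ respectively. We claim that this is a solution of $\mathcal S$ in $\N$.

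Condition \eqref{eq:S1} holds by item (3). In every sum $E$ occurring in $\mathcal S$, all summands after the first are among the $P_c$. Repeated use of \eqref{eq:sum} therefore shows that the value of $E$ is contained in $N_b(\widehat E)$, and even in $N_a(\widehat E)$ if its first summand is some $P_c$. Now item (4) yields \eqref{eq:S2} and \eqref{eq:S3} by applying $N_a$, and \eqref{eq:S4}--\eqref{eq:S6} by applying $N_b$. This proves the claim.

By the definition of $b$ we have $x_n\in N_b(Y_{q_0})$. Lemma~\ref{lem:accept} provides a $k$ with $b\leq\Box^kY_{q_+}$, and item (5) gives $b\leq\Box^kh\leq h$.
\end{proof}

\begin{proposition}\label{prop:model}
If $n\in I_-$, then there are a finite lattice, an automorphism $\Box$ of it, and a valuation that satisfies $\Delta$ but not $\pi_n$.
\end{proposition}
\begin{proof}
Let $X\mapsto\xi(X)\subseteq G$ be a solution as in Lemma~\ref{lem:reject}. Let $W$ consist of $G\times\{0,1\}$ together with new points $*$ and $*_X$, one for each unknown $X$. Let $L$ be the collection of all $U\subseteq W$ such that, for all $g\in G$ and all unknowns $X$:
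\begin{enumerate}
\item[(i)] if $(g,0)\in U$ and $*_X\in U$, then $(g+\xi(X))\times\{1\}\subseteq U$;
\item[(ii)] if $(g,1)\in U$ and $*\in U$, then $(g,0)\in U$.
\end{enumerate}
This collection is closed under intersections, so it is a finite lattice. Let $\theta$ be the permutation of $W$ that sends $(g,i)$ to $(g+1,i)$ and fixes the other points. Conditions (i) and (ii) are invariant under $\theta$, so $\Box U=\theta^{-1}(U)$ defines an automorphism of $L$.

For $D\subseteq G$, write $D_i=D\times\{i\}$. All these sets belong to $L$, and so do the singletons $\{*\}$ and $\{*_X\}$. Consider the valuation
\[
X\mapsto\xi(X)_0,\quad a\mapsto\{0\}_0,\quad h\mapsto\emptyset,\quad t_i\mapsto G_i,\quad s\mapsto\{*\},\quad s_X\mapsto\{*_X\}.
\]
Let $D\subseteq G$ and $D'=\xi(X)+D$. The two joins in $f_X(D_0)$ are
\[
\{*_X\}\vee D_0=\{*_X\}\cup D_0\cup D'_1\qquad\text{and}\qquad\{*\}\vee D'_1=\{*\}\cup D'_1\cup D'_0,
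\]
because (ii) does not apply in the first and (i) does not apply in the second. Therefore
\[
f_X(D_0)=(\xi(X)+D)_0 .
\]
Taking $D=\{0\}$ gives item (2) of Definition~\ref{def:delta}. The same identity shows that $\widehat E$ has the value $\xi(E)_0$ for each sum $E$, so item (4) holds because $\xi$ is a solution. Item (1) holds because the values of $t_0,t_1,s,s_X$ are fixed by $\Box$.

Finally, $\{0\}_0\subseteq\Box^kD_0$ if and only if $k\in D$. So item (3) follows from \eqref{eq:S1}, and the left-hand side of $\pi_n$ has the value $\{0\}_0\neq\emptyset$. Item (5) holds because $\xi(Y_{q_+})=\emptyset$ and $\Box\emptyset=\emptyset$.
\end{proof}

We have arrived at the main result.

\begin{theorem}\label{thm:main}
There is a finite set $\Delta$ of pairs in the connectives $\wedge,\vee,\Box$ such that the following sets of pairs, in the same letters and connectives, are recursively inseparable:
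\begin{enumerate}
\item the global consequences of $\Delta$ over all box lattices;
\item the pairs that fail under some valuation satisfying $\Delta$ in a finite lattice on which $\Box$ is an automorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
The map $n\mapsto\pi_n$ is computable. By Propositions~\ref{prop:sound} and~\ref{prop:model}, it sends $I_+$ into the first set and $I_-$ into the second. A recursive set separating these would thus yield one separating $I_+$ from $I_-$.
\end{proof}

\subsection{Consequences}\label{sub:consequences}

\begin{corollary}\label{cor:classes}
Let $\mathsf K$ be a class of box lattices or modal lattices that contains every finite lattice equipped with an automorphism $\Box$, with $\Diamond=\Box$ in the modal case. Then $\{\pi\mid\Delta\models_{\mathsf K}\pi\}$ is undecidable. In particular:
\begin{enumerate}
\item global consequence in weak positive modal logic is undecidable;
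\item the varieties of box lattices, of modal lattices and of lattices with an automorphism lack the finite embeddability property, and each contains a finitely presented algebra with unsolvable word problem;
\item global consequence over finite modal lattices, or over finite modal L-frames, is not recursively enumerable.
\end{enumerate}
\end{corollary}
\begin{proof}
The set in question separates the two sets of Theorem~\ref{thm:main}. Items (1) and (2) follow at once. For (3), note that the complement of this relation is recursively enumerable.
\end{proof}

The corollary continues to apply if we add $\Diamond(p\vee q)\cp\Diamond p\vee\Diamond q$, $\Diamond\bot\cp\bot$ and Dunn's second axiom $\Box(p\vee q)\cp\Box p\vee\Diamond q$, since all of these hold when $\Box=\Diamond$ is an automorphism. The next examples transfer it to other languages. The \emph{horizontal sum} of a family of lattices is their disjoint union, with all top elements identified and all bottom elements identified.

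\begin{example}
A \emph{modal ortholattice} is a box lattice with an orthocomplementation~\cite{HM24}. Let $L$ be a finite lattice with an automorphism. The horizontal sum of $L$ and its order dual is an ortholattice, in which the orthocomplementation exchanges the two copies of each element. It contains $L$ as a sublattice, and the automorphism extends to it. So the global consequences of $\Delta$ are undecidable over modal ortholattices, and also over the finite ones.
\end{example}

\begin{example}
In a lattice with a residuated binary operation, each map $z\mapsto y\backslash z$ is a box. Conversely, let $\alpha$ be an automorphism of a finite lattice. Put $y\cdot z=\alpha^{-1}(z)$ for $y\neq\bot$, and $\bot\cdot z=\bot$. This operation preserves joins in each argument, so it is residuated, and $\top\backslash z=\alpha(z)$. Replacing $\Box$ by $y\backslash(\cdot)$ for a new letter $y$, we recover Chvalovsk\'y's theorem that consequence in the full non-associative Lambek calculus is undecidable~\cite{Chv15}, together with its analogue for finite models.
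\end{example}

We can also turn the premises into axioms. Over $\mathsf K$, finitely many variable-free axioms always give a logic with the finite model property, by filtration. Here the situation is different.

\begin{theorem}\label{thm:closed}
There is a finite set $\Gamma$ of variable-free pairs such that $\WPL(\Gamma)$ is undecidable and lacks the finite model property. Moreover, every lattice is the reduct of a modal lattice that validates $\Gamma$.
\end{theorem}
\begin{proof}
Let $p_1,\dots,p_m$ list the letters of $\Delta$, and put
\[
\kappa_i=\Diamond\,\Box^{i-1}\,\Diamond\,\Box^{m-i}\bot\qquad(1\leq i\leq m).
\]
Let $(\cdot)^\sharp$ substitute $\Box\kappa_i$ for $p_i$, and let $\Gamma=\Delta^\sharp$. If $n\in I_+$, then $\pi_n^\sharp\in\WPL(\Gamma)$ by Proposition~\ref{prop:sound}.

Now let $n\in I_-$, and take a lattice $L$ and a valuation $v$ as in Proposition~\ref{prop:model}. Let $T=\{1,\dots,m\}\times\{0,\dots,m+1\}$, with an arrow from $(j,k)$ to $(j,k+1)$ for each $k\leq m$. For $U\subseteq T$, let $\Box U$ be the set of points all of whose successors are in $U$, and put
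\[
\Diamond U=\Box U\cup\{(j,k)\in T\mid k\neq0\text{ and }k\neq j\}.
\]
This makes the powerset of $T$ a modal lattice. The formula $\kappa_i$ can fail only at a point from which there is a path of $m+1$ arrows, that is, at a point $(j,0)$. There its two diamonds are evaluated at $(j,0)$ and $(j,i)$, so it fails exactly when $j=i$. Thus $\kappa_i$ has the value $T\setminus\{(i,0)\}$, and $\Box\kappa_i$ has the value $T$.

The map $g(U)=\bigwedge\{v(p_i)\mid(i,0)\notin U\}$ from the powerset of $T$ to $L$ preserves finite meets. Hence the product of $L$ and the powerset of $T$ is a modal lattice under
\[
\Box(x,U)=(\Box x\wedge g(U),\Box U),\qquad\Diamond(x,U)=(\top,\Diamond U).
\]
In it, $\kappa_i$ has the value $(\top,T\setminus\{(i,0)\})$, so $\Box\kappa_i$ has the value $(v(p_i),T)$. The injection $x\mapsto(x,T)$ preserves $\wedge$, $\vee$ and $\Box$, which are the only connectives in $\Delta$ and $\pi_n$. So this modal lattice validates $\Gamma$ and refutes $\pi_n^\sharp$.

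It follows that $\WPL(\Gamma)$ is undecidable. Being finitely axiomatised, it lacks the finite model property. For the last claim, let $\Box$ and $\Diamond$ be constantly $\top$. Then both sides of every pair in $\Gamma$ have the value $\top$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} depends both on the absence of distributivity and on the normality of $\Box$. Suppose that a finite set $F$ generates a finite sublattice $B$, as it does in the distributive case. Sending $b\in B$ to the largest element of $B$ below $\Box b$ gives a box on $B$ that agrees with $\Box$ where it is defined within $F$. If $\Box$ is only required to be monotone, we can instead let $B$ be the closure of $F$ under finite meets, and send $b$ to the least element of $B$ above $\Box b$. In both settings we obtain the finite embeddability property.
\end{remark}

%==========================================================
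\section{A Dichotomy for Join-Free Axioms}

We now ask which axioms for the box restore decidability. Call a pair \emph{join-free} if it is built from letters and $\top$ using only $\wedge$ and $\Box$. Throughout this section, $\Gamma$ is a finite set of join-free pairs and $\BLat(\Gamma)$ is the variety of box lattices that validate it. Since we may always put $\Diamond=\Box$, this variety describes the $\Diamond$-free fragment of $\WPL(\Gamma)$, both with and without premises.

Distribute $\Box$ over meets, split the right-hand side of each axiom into its conjuncts, and substitute $\top$ for the letters that do not occur on the right. After discarding trivial pairs, we may assume that each member of $\Gamma$ has the form
\[
\mathsf{ax}(M,n):\qquad\bigwedge_{m\in M}\Box^mp\;\cp\;\Box^np,
\]
where $M\subseteq\N$ is finite and $n\notin M$.

\subsection{Periodicity and Finite Models}

A set $D\subseteq\N$ is \emph{ultimately periodic} if there is a $d\geq1$ such that $k\in D\Leftrightarrow k+d\in D$ for all large $k$. Equivalently, it has only finitely many shifts $\{k\mid k+j\in D\}$, where $j\in\N$.

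\begin{lemma}\label{lem:periodic}
Let $A\in\BLat(\Gamma)$, and let $F\subseteq A$ be a finite set containing $\bot$ and $\top$. Suppose that $\{k\mid f\leq\Box^kg\}$ is ultimately periodic for all $f,g\in F$. Then there is an order embedding of $F$ into a finite member of $\BLat(\Gamma)$ that preserves the operations defined within $F$.
\end{lemma}
\begin{proof}
Let $H$ be the closure of $F$ under $\wedge$ and $\Box$. For $c\in H$, put
\[
[c]=\{(f,k)\in F\times\N\mid f\leq\Box^kc\}.
\]
Then $[c\wedge c']=[c]\cap[c']$ and $[\Box c]=\{(f,k)\mid(f,k+1)\in[c]\}$. So $B=\{[c]\mid c\in H\}$ is a homomorphic image of $(H,\wedge,\top,\Box)$, and therefore validates $\Gamma$. Its elements are finite intersections of shifts of the sets $[g]$ with $g\in F$, so $B$ is finite by the assumption. Being a finite meet-semilattice with top, it is a lattice.

For $f\in F$ and $c\in H$ we have $[f]\subseteq[c]$ if and only if $f\leq c$, because $(f,0)\in[f]$. Hence $f\mapsto[f]$ is an order embedding, and it preserves $\bot$ and all joins defined within $F$.
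\end{proof}

\begin{theorem}\label{thm:boxfmp}
The variety $\BLat(\Gamma)$ has the finite model property, and validity in it is decidable.
\end{theorem}
\begin{proof}
Write $\phi\vdash_\Gamma\psi$ for validity in $\BLat(\Gamma)$, and suppose that $\phi_0\nvdash_\Gamma\psi_0$. Let $\Sigma$ consist of $\top$, $\bot$ and the subformulae of $\phi_0$ and $\psi_0$. Let $A$ be the lattice of all $X\subseteq\Sigma\times\N$ such that, for every $k\in\N$:
\begin{enumerate}
\item[(i)] the set $\{\phi\mid(\phi,k)\in X\}$ is closed in the sense of Definition~\ref{def:closed};
\item[(ii)] if $\Box\alpha\in\Sigma$ and $(\alpha,k)\in X$, then $(\Box\alpha,k+1)\in X$;
\item[(iii)] if $\mathsf{ax}(M,n)\in\Gamma$, $\phi\in\Sigma$, and $(\phi,k+m)\in X$ for all $m\in M$, then $(\phi,k+n)\in X$.
\end{enumerate}
The shift $\Box X=\{(\phi,k)\mid(\phi,k+1)\in X\}$ makes $A$ a box lattice, and $A$ validates $\Gamma$ by (iii). For every $\Diamond$-free formula $\psi$, the set $\da\psi=\{(\phi,k)\in\Sigma\times\N\mid\phi\vdash_\Gamma\Box^k\psi\}$ belongs to $A$.

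For $p\in\Sigma$, let $v(p)$ be the least element of $A$ containing $(p,0)$. Then $(\phi,0)\in v(\phi)\subseteq\da\phi$ for all $\phi\in\Sigma$, by induction on $\phi$. The lattice cases are as in Lemma~\ref{lem:truth}, and the case of $\Box\alpha$ follows from (ii) and $\Box\da\alpha=\da\Box\alpha$. Hence $v(\phi_0)\not\subseteq v(\psi_0)$.

Regard a subset of $\Sigma\times\N$ as a $\Sigma$-indexed tuple of subsets of $\N$. Conditions (i)--(iii) are expressible in the monadic second-order logic of $(\N,0,+1)$. So the least element of $A$ containing a definable tuple is definable, and by induction every $v(\phi)$ with $\phi\in\Sigma$ is definable. By B\"uchi's theorem~\cite{Buc62}, subsets of $\N$ definable in this logic are ultimately periodic. Thus each sequence $(\Box^kv(\phi))_{k\in\N}$ is eventually periodic, and Lemma~\ref{lem:periodic} applies to $F=\{v(\phi)\mid\phi\in\Sigma\}$. It provides a finite member of $\BLat(\Gamma)$ that refutes $\phi_0\cp\psi_0$.
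\end{proof}

\subsection{The Dichotomy}

\begin{theorem}\label{thm:dichotomy}
The following are equivalent:
\begin{enumerate}
\item global consequence over $\BLat(\Gamma)$ is decidable;
\item $\Gamma$ contains an axiom $\mathsf{ax}(M,n)$ with $|M|\leq1$;
\item $\BLat(\Gamma)$ validates $\Box^mp\cp\Box^np$ for some $m\neq n$;
\item $\BLat(\Gamma)$ has the finite embeddability property.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2). Suppose that $|M|\geq2$ for every axiom in $\Gamma$. Choose $K\geq2$ larger than all elements of these sets $M$. Given a nontrivial finite lattice $L$ with an automorphism $\alp{}$, let $L'$ be the horizontal sum of $K$ copies $L_0,\dots,L_{K-1}$ of $L$. Let $\Box$ map $L_i$ identically onto $L_{i+1}$ for $i<K-1$, and map $L_{K-1}$ onto $L_0$ by the given automorphism. Then $\Box$ is an automorphism of $L'$, and $\Box^K$ restricts to the given automorphism on the sublattice $L_0$.

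If $x\neq\top$ and $m,m'<K$ are distinct, then $\Box^mx\wedge\Box^{m'}x=\bot$. So $L'$ validates $\Gamma$. Now replace $\Box$ by $\Box^K$ in $\Delta$ and in $\pi_n$. Since $\Box^K$ is again a box, the resulting consequence holds over $\BLat(\Gamma)$ for $n\in I_+$, by Proposition~\ref{prop:sound}. For $n\in I_-$ it fails in some $L'$, by Proposition~\ref{prop:model}. Hence (1) fails.

(2) $\Rightarrow$ (3). This is immediate if $|M|=1$. If $M=\emptyset$, then $\Box^np$ is constantly $\top$, so $\Box^{n+1}p\cp\Box^np$ is valid.

(3) $\Rightarrow$ (4). Let $f,g$ be elements of a member of $\BLat(\Gamma)$, and put $D=\{k\mid f\leq\Box^kg\}$. Then $k+m\in D$ implies $k+n\in D$, for all $k\in\N$. So along each residue class modulo $|m-n|$, membership in $D$ is eventually monotone, and hence eventually constant. Thus $D$ is ultimately periodic, and Lemma~\ref{lem:periodic} applies to every finite subset containing the bounds.

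(4) $\Rightarrow$ (1). This holds because $\BLat(\Gamma)$ is finitely axiomatised.
\end{proof}

\begin{example}
Global consequence is decidable in the presence of any of the axioms $\Box p\cp p$, $\Box p\cp\Box\Box p$ and $\Box\Box p\cp\Box p$. It is undecidable for the weak transitivity axiom $p\wedge\Box p\cp\Box\Box p$, and more generally for $p\wedge\Box p\wedge\dots\wedge\Box^np\cp\Box^{n+1}p$ with $n\geq1$. By Theorem~\ref{thm:boxfmp}, validity is decidable in all these cases.
\end{example}

%==========================================================
\section{Conclusion}

We have shown that validity and global consequence behave very differently once distributivity is dropped. Weak positive modal logic has the finite model property, and so does every finitely axiomatised join-free logic of the box. Yet one operator on a lattice suffices to make the word problem unsolvable. Among the join-free axioms, only those that compare two powers of the box prevent this.

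We close with three questions that our methods leave open.

\begin{description}
\item[Transitive logics with a diamond.] The decidable half of Theorem~\ref{thm:dichotomy} concerns the box alone. The construction of Lemma~\ref{lem:periodic} need not preserve Dunn's axiom. Is global consequence decidable for the weak positive versions of $\mathsf{K4}$ and $\mathsf{S4}$ in the full language?

\item[Intermediate lattice varieties.] Box lattices over a locally finite variety of lattices have the finite embeddability property. Does this property characterise the locally finite varieties?

\item[Complexity.] The countermodels of Section~\ref{sec:fmp} are large, because the number of successors of a formula can be exponential in its length. What is the exact complexity of weak positive modal logic?
\end{description}

%==========================================================
\end{document}
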